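\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\rd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\tc}{\tilde{\mathbf{c}}}
\newcommand{\Tr}{\operatorname{Tr}}
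\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Asymptotics of Bessel and Heckman--Opdam functions]{Large-$N$ Asymptotics of Generalized Bessel and Heckman--Opdam Functions via the Freezing Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading large-$N$ behavior of generalized Bessel functions and Heckman--Opdam hypergeometric functions for all classical root systems. Huang and McSwiggen gave a variational formula for Bessel functions, with fixed $\beta\ge1$ and limiting measures of finite entropy, and left the hypergeometric case open. We treat both cases, without an entropy assumption, whenever $\beta N\to\infty$. This condition cannot be weakened. For Bessel functions we prove an inequality valid for all $N$, all $\beta>0$ and all real arguments, whose error has the optimal order $N\log N$ for arguments of polynomial size. We also find a second variational formula, which applies directly to singular measures. The proofs compare each function with its freezing limit, a classical Calogero--Moser action. In particular, for every root system the Bessel function lies within a factor $|W|$ of the exponential of this action.
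\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many problems in random matrix theory and representation theory require the size of a special function of $N$ variables when $N$ is large and all of the variables are active. The model case is the Harish-Chandra--Itzykson--Zuber integral. Matytsin \cite{Mat} predicted that its logarithm, divided by $N^2$, converges to the action of a one-dimensional fluid, and this was proved for $\beta=1,2$ by Guionnet and Zeitouni \cite{GZ,G04}. The moment assumptions were relaxed in \cite{BGH}, and rectangular integrals were treated in \cite{GH1}.

These integrals are \emph{generalized Bessel functions}, the symmetric eigenfunctions of rational Dunkl theory. Huang and McSwiggen \cite[Theorems 3.2 and 3.11]{HM} extended the formula to the Bessel functions of all classical root systems, using large deviations of radial Dunkl processes. They take a fixed $\beta\ge1$, assume that the limiting measures have finite logarithmic energy, and obtain no rate of convergence. They also point out that their method does not give the limit of the \emph{Heckman--Opdam hypergeometric functions}, because the hyperbolic heat kernel is only an integral transform of these functions \cite[Remark 3.14]{HM}.

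Since then, Guionnet and Huang \cite{GH2} have found the asymptotics of skew Jack polynomials for every fixed $\beta>0$. Ordinary Jack polynomials are hypergeometric functions of type $A$ whose spectral parameter is a shifted partition. Maillard and Mourrat \cite{MM} have given a convergent discretization of Matytsin's problem, and they note that no variational formula is known when one of the measures has infinite logarithmic energy.

In this paper we obtain the hypergeometric limit, remove the restrictions on $\beta$ and on the entropy, and find the order of the error for Bessel functions. We do not use large deviations in $N$, nor any of the limit theorems above. Instead we show that, at the scale $\beta N^2$, each function may be replaced by its $\beta=\infty$ limit at the same $N$. That limit is the value of a convex deterministic problem, in which it is easy to send $N$ to infinity.

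\subsection{Summary of contributions}

Write $\theta=\beta/2$ for the multiplicity of the roots $e_i\pm e_j$, and $a\theta N$, $b\theta N$ for those of $e_i$, $2e_i$ when these are present. All three parameters may depend on $N$.

\begin{thm}[Informal version of Theorem \ref{t:main}]\label{t:main-inf}
Let $F_{k,\lambda}$ be the generalized Bessel function or the Heckman--Opdam hypergeometric function of a root system of type $A$, $B$, $C$, $D$ or $BC$. Suppose that $\theta N\to\infty$, that $a$ and $b$ converge, and that the empirical measures of $x,y\in\R^N$ converge, for instance in the Wasserstein distance $W_2$. Then
\[
\frac{1}{\theta N^2}\log F_{k,\theta Ny}(x)\longrightarrow I(X,Y),
\]
where $X,Y$ are the quantile functions of the limiting measures. The functional $I$ is given by an explicit variational problem and does not depend on $\theta$.
\end{thm}

The condition $\theta N\to\infty$ is necessary, by Proposition \ref{p:sharp}. For Bessel functions $J_{k,\lambda}$, the same functional, evaluated at the empirical measures themselves, is accurate at every finite $N$.

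\begin{thm}[Informal version of Theorem \ref{t:rate}]
There is an absolute constant $C$ such that, in types $A$ and $B$, for all $N\ge2$, $\theta>0$, $a\ge0$ and $x,y\in\R^N$,
\[
\big|\log J_{k,\theta Ny}(x)-\theta N^2I(x,y)\big|\le C(1+\theta)N\log\big(N+a+\|x\|_1\|y\|_1\big).
\]
\end{thm}

The order $N\log N$ is attained at arguments of polynomial size. As a consequence, Corollary \ref{c:tails} gives the asymptotics assuming only uniform integrability of logarithms. We also prove a formula for the limit that involves no entropy. In type $A$ it reads as follows.

\begin{thm}[Type $A$ case of Theorem \ref{t:static}]
For Bessel functions of type $A$,
\[
I(X,Y)=\int_0^1\sup_\chi\Big\{t\iint X(u)Y(u')\chi(u,u')^2\,\rd u\,\rd u'-\frac12\big(1-\Tr(\chi\chi^*)^2\big)\Big\}\frac{\rd t}{t},
\]
where $\chi$ ranges over the nonnegative kernels on $(0,1)^2$ for which $\chi^2$ is doubly stochastic.
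\end{thm}

These results rest on two statements about an arbitrary root system with Weyl group $W$. Theorem \ref{t:action} computes the \emph{freezing limit} $S=\lim_{n\to\infty} n^{-1}\log F_{nk,n\lambda}(x)$, and Theorem \ref{t:twosided} shows that in the rational case
\[
|W|^{-1}e^{S}\le J_{k,\lambda}(x)\le e^{S}.
\]
Richter and Voit \cite{RV} recently computed a freezing limit in type $B$ with one multiplicity held fixed, and left the general case open. Other uniform estimates for Bessel functions, with constants depending on the root system and on $k$, appear in \cite{GS,Lan}.

Several ingredients have precedents. Estimates along rays for the first-order Dunkl and Cherednik systems go back to de Jeu \cite{dJ} and Opdam \cite{Op95}, and the rational system was recently interpreted through a Markov chain of reflections in \cite{JJLW}. In type $A$, the relation between its eigenvalues and the classical Calogero--Moser system is studied in \cite{MTV}. The Hamilton--Jacobi viewpoint and the passage from Calogero--Moser particles to a fluid appear in \cite{Mat,BBMP,Men}. Our Proposition \ref{p:cont} is akin to the convergence theorem of \cite{MM}, which concerns a nearest-neighbor action.

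We do not prove a rate in the hyperbolic case, and we do not compute the limit when $\theta N$ stays bounded. We also do not know whether the error $N\log N$ improves to $N$ for bounded arguments.

\subsection{Organization of the paper}

Section \ref{s:prelim} collects the facts that we need from Dunkl theory. Section \ref{s:freeze} studies the freezing limit for a fixed root system. Section \ref{s:main} proves the main limit theorem. The remaining sections concern Bessel functions: Section \ref{s:rate} contains the non-asymptotic estimate, Section \ref{s:static} the second variational formula, and Section \ref{s:sharp} the optimality statements.

\section{Preliminaries on Dunkl theory}\label{s:prelim}

\subsection{The rational and hyperbolic theories}

Let $\Phi$ be a crystallographic root system in a Euclidean space $V$, with Weyl group $W$, positive roots $\Phi^+$, closed positive chamber $\cC^+$ and open chamber $\cC^\circ$. We do not require $\Phi$ to span $V$; in the orthogonal directions the eigenfunctions below are exponentials. Sums and products over $\alpha$ run over $\Phi^+$. Let $k\ge0$ be a multiplicity parameter, extended by zero outside $\Phi$, and set
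\[
\gamma=\sum_\alpha k_\alpha,\qquad \rho=\frac12\sum_\alpha k_\alpha\alpha,\qquad \lambda_\alpha=\frac{2\ip{\lambda}{\alpha}}{|\alpha|^2}\quad(\lambda\in V).
\]
All arguments and spectral parameters in this paper are real.

We treat both theories together. In the \emph{rational case}, $\Phi$ is reduced and we put $\eps=0$, $\sigma(r)=r$, $\phi(r)=1$. In the \emph{hyperbolic case} we put $\eps=1$, $\sigma(r)=2\sinh(r/2)$, $\phi(r)=r/(1-e^{-r})$. Let $G=G_{k,\lambda}$ be the smooth solution of
\begin{equation}\label{e:system}
\partial_\xi G(z)+\sum_\alpha k_\alpha\frac{\ip{\alpha}{\xi}}{\ip{\alpha}{z}}\phi(\ip{\alpha}{z})\big[G(z)-G(s_\alpha z)\big]=\ip{\lambda+\eps\rho}{\xi}G(z),\qquad \xi\in V,
\end{equation}
with $G(0)=1$, and let $F_{k,\lambda}(x)=|W|^{-1}\sum_{w\in W}G_{k,\lambda}(wx)$. This is the Heckman--Opdam hypergeometric function if $\eps=1$, and the generalized Bessel function $J_{k,\lambda}$ if $\eps=0$. For $z,\lambda\in\cC^\circ$ define
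\[
D(z)=\sum_\alpha k_\alpha\log\sigma(\ip{\alpha}{z}),\qquad
\tc(\lambda)=\prod_\alpha\frac{\Gamma(\lambda_\alpha+\frac12k_{\alpha/2})}{\Gamma(\lambda_\alpha+\frac12k_{\alpha/2}+k_\alpha)}.
\]
For $k>0$, let $\bc_k(\lambda)=\tc(\lambda)/\tc(\rho)$ if $\eps=1$, and $\bc_k(\lambda)=\prod_\alpha\lambda_\alpha^{-k_\alpha}/\tc(\rho)$ if $\eps=0$. We use the following known facts; see \cite{Ank} for a survey.

\begin{enumerate}
\item[(F1)] $G_{k,\lambda}$ is positive and depends continuously on $k\ge0$. The function $F_{k,\lambda}$ is $W$-invariant in $\lambda$, and on $\cC^\circ$ it satisfies \cite{HS,Op95,Sch}
\begin{equation}\label{e:schr}
\Delta(e^DF_{k,\lambda})=\Big(|\lambda|^2+\sum_\alpha\frac{k_\alpha(k_\alpha+2k_{2\alpha}-1)|\alpha|^2}{\sigma(\ip{\alpha}{z})^2}\Big)e^DF_{k,\lambda}.
\end{equation}

\item[(F2)] We have $J_{k,\lambda}(x)=J_{k,x}(\lambda)$ and $J_{k,\lambda}(tx)=J_{k,t\lambda}(x)$. The function $f=\log J_{k,\lambda}$ solves
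\begin{equation}\label{e:logJ}
\Delta f+|\nabla f|^2+2\sum_\alpha k_\alpha\frac{\partial_\alpha f}{\ip{\alpha}{z}}=|\lambda|^2.
\end{equation}
By \cite{R99}, $J_{k,\lambda}$ is the Laplace transform of a probability measure on the convex hull of $W\lambda$. Hence $f$ is convex, and for $\lambda\in\cC^+$ the function $\ip{\lambda}{\cdot}-f$ is nondecreasing in every direction of $\cC^+$.

\item[(F3)] Let $\eps=0$, $k>0$ and $\lambda\in\cC^+$. The radial heat kernel \cite{R98}
\[
p_t(\lambda,z)=\frac{\tc(\rho)\prod_\alpha(2/|\alpha|^2)^{k_\alpha}}{t^{\gamma}(2\pi t)^{\dim V/2}}\,e^{-(|\lambda|^2+|z|^2)/2t}J_{k,\lambda}(z/t)\,e^{2D(z)}
\]
is a probability density on $\cC^+$, which converges weakly to $\delta_\lambda$ as $t\to0$. The constant is the Macdonald--Mehta--Opdam integral \cite{Op89}, simplified using Macdonald's identity \cite{Mac}
\begin{equation}\label{e:mac}
\prod_\alpha(1+k_\alpha/\rho_\alpha)=|W|.
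\end{equation}

\item[(F4)] Let $\eps=1$ and $k>0$. For \emph{generic} $\lambda$, meaning outside a countable union of hyperplanes, the Harish-Chandra expansion \cite{HS,Op93} gives $F_{k,\lambda}(z)=\sum_w\bc_k(w\lambda)e^{\ip{w\lambda-\rho}{z}}(1+o(1))$ as $\min_\alpha\ip{\alpha}{z}\to\infty$. Also, $e^{\ip{\rho}{z}}F_{k,0}(z)$ has polynomial growth on $\cC^+$ \cite[Theorem 3.1]{Sch}.
\end{enumerate}

\subsection{The equation along a ray}

Fix $x\in V$ and put $g_t(z)=G_{k,\lambda}(tz)$ for $z$ in the orbit $Wx$. Then $g_0=1$, and $F_{k,\lambda}(x)$ is the mean of $g_1$. Taking $\xi=z$ in \eqref{e:system} at the point $tz$ gives
\begin{equation}\label{e:ode}
t\,\partial_tg_t=\sfH(t)g_t,\qquad
\sfH(t)g(z)=t\ip{\lambda+\eps\rho}{z}g(z)+\sum_\alpha k_\alpha\phi(t\ip{\alpha}{z})\big[g(s_\alpha z)-g(z)\big].
\end{equation}
The matrix $\sfH(t)$ has nonnegative off-diagonal entries. Therefore subsolutions of \eqref{e:ode} that start below a supersolution stay below it. The next estimate is known \cite{Sch,RKV}; we include the short proof.

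\begin{lem}\label{l:lip}
For $x,x',\lambda,\lambda'\in V$,
\[
|\log F_{k,\lambda}(x)-\log F_{k,\lambda'}(x')|\le\max_{w}|\ip{\lambda-\eps\rho}{w(x-x')}|+\max_w|\ip{\lambda-\lambda'}{wx'}|.
\]
\end{lem}

\begin{proof}
Apply \eqref{e:system} at $wx$ in the direction $w\xi$, sum over $w$, and substitute $w\to s_\alpha w$ in the reflected terms. Since $\phi(r)-\phi(-r)=\eps r$, we get
\begin{equation}\label{e:grad}
\partial_\xi F_{k,\lambda}(x)=\frac1{|W|}\sum_w\ip{\lambda-\eps\rho}{w\xi}\,G_{k,\lambda}(wx),
\end{equation}
which controls the change in $x$. A change in $\lambda$ affects only the diagonal of $\sfH(t)/t$, so comparison in \eqref{e:ode} gives the second term.
\end{proof}

\subsection{Behavior at infinity}

The rational case of the following lemma is close to results of \cite{RdJ}.

\begin{lem}\label{l:infty}
Let $k>0$ and $\lambda\in\cC^\circ$, with $\lambda$ generic if $\eps=1$. Then $h(z)=e^{D(z)-\ip{\lambda}{z}}F_{k,\lambda}(z)$ has polynomial growth on $\cC^+$, and $h(z_t)\to\bc_k(\lambda)$ whenever $z_t/t\to\lambda$ as $t\to\infty$.
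\end{lem}

\begin{proof}
Lemma \ref{l:lip} gives $F_{k,\lambda}(z)\le e^{\ip{\lambda}{z}}F_{k,0}(z)$ on $\cC^+$, if we keep the sign in the comparison argument of its proof. Together with (F4), this proves the growth bound, and also the limit when $\eps=1$.

Let $\eps=0$ and $q(z)=e^{-\ip{\lambda}{z}}J_{k,\lambda}(z)$. Given $\delta\in(0,1)$, (F2) shows that for all $z$ in a small ball around $\lambda$ and all $s>0$,
\begin{equation}\label{e:squeeze}
q((1+\delta)s\lambda)\le q(sz)\le q((1-\delta)s\lambda).
\end{equation}
The integral of $p_{1/s}(\lambda,\cdot)$ over this ball tends to $1$ as $s\to\infty$. Insert \eqref{e:squeeze}, perform the Gaussian integration, and let $\delta\to0$. We find
\[
s^\gamma q(s\lambda)\,e^{2D(\lambda)}\,\tc(\rho)\prod_\alpha(2/|\alpha|^2)^{k_\alpha}\to1,
\]
which says that $h(s\lambda)\to\bc_k(\lambda)$. The claim for general $z_t$ follows from \eqref{e:squeeze} again.
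\end{proof}

\section{The freezing limit}\label{s:freeze}

In this section $\Phi$ is arbitrary and $k>0$. The matrix $\sfH(t)$ is then irreducible. Let $\Lambda(t)$ be its Perron--Frobenius eigenvalue and $\psi_t>0$ a corresponding eigenvector, and define
\[
S_k(\lambda,x)=\int_0^1\Lambda(t)\,\frac{\rd t}{t}.
\]
The integral converges because the row sums of $\sfH(t)$ are $O(t)$. Clearly $S_{nk}(n\lambda,x)=nS_k(\lambda,x)$ for $n>0$.

Define the Calogero--Moser potential
\[
P(z)=\frac12\sum_\alpha\frac{k_\alpha(k_\alpha+2k_{2\alpha})|\alpha|^2}{\sigma(\ip{\alpha}{z})^2}\quad(z\in\cC^\circ),\qquad P=+\infty\ \text{ outside }\cC^\circ.
\]
It is convex. For $x,\lambda\in\cC^\circ$, set
\begin{align}
A(x,\lambda)&=\inf_{v\in L^2((0,\infty);V)}\int_0^\infty\Big[\frac12|v_t|^2+P(z_t)\Big]\rd t,\qquad z_t=x+t\lambda+\int_0^tv_s\,\rd s,\label{e:A}\\
E_\eps(\lambda)&=\sum_\alpha\int_0^{k_\alpha}\log\big(\lambda_\alpha+\eps(\tfrac12k_{\alpha/2}+s)\big)\,\rd s.\notag
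\end{align}
The function $A$ is convex, and finite (take $v=0$), so it is continuous. A path of finite cost stays in $\cC^\circ$: if $\ip{\alpha}{z_s}=0$, then $\ip{\alpha}{z_t}^2\le C|t-s|$ near $s$, and $P(z_t)$ is not integrable. Moreover $z_t=t\lambda+O(\sqrt t)$ for large $t$. Thus such a path satisfies
\begin{equation}\label{e:away}
z_t/t\to\lambda,\qquad \min_\alpha\ip{\alpha}{z_t}\ge c(1+t)\quad\text{for some }c>0.
\end{equation}

\begin{thm}\label{t:action}
For all $x,\lambda\in V$, we have $n^{-1}\log F_{nk,n\lambda}(x)\to S_k(\lambda,x)$ as $n\to\infty$. For $x,\lambda\in\cC^\circ$,
\begin{equation}\label{e:action}
S_k(\lambda,x)=\ip{\lambda}{x}-A(x,\lambda)-D(x)-E_\eps(\lambda)+E_1(\rho).
\end{equation}
\end{thm}

\begin{thm}\label{t:twosided}
In the rational case, for all $x,\lambda\in V$,
\[
|W|^{-1}e^{S_k(\lambda,x)}\le J_{k,\lambda}(x)\le e^{S_k(\lambda,x)}.
\]
\end{thm}

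The last term in \eqref{e:action} is $E_1(\rho)$ for both values of $\eps$. We begin with an adiabatic estimate for \eqref{e:ode}.

\begin{lem}\label{l:adiabatic}
Suppose $|\ip{\alpha}{x}|\le K$ for all roots $\alpha$. Put
\[
Q=\gamma+\max_{z\in Wx}|\ip{\lambda+\eps\rho}{z}|,\qquad \Xi=\sup_{0\le t\le1}\log\frac{\max\psi_t}{\min\psi_t}<\infty.
\]
There is a constant $C$, depending only on $K$, such that
\begin{equation}\label{e:neighbor}
\sum_\alpha k_\alpha\psi_t(s_\alpha z)\le CQ\,\psi_t(z)\qquad(0\le t\le1,\ z\in Wx),
\end{equation}
and $|\log F_{k,\lambda}(x)-S_k(\lambda,x)|\le CQ/L+L\,\Xi$ for every integer $L\ge1$.
\end{lem}

\begin{proof}
The row sums of $\sfH(t)$ are at most $Qt$ in absolute value. Hence $|\Lambda(t)|\le Qt$, and comparison with constant vectors gives $|\log g_t|\le Qt$. On $[-K,K]$ the function $\phi$ is Lipschitz and bounded away from zero. So the eigenvalue equation gives \eqref{e:neighbor}, and \eqref{e:neighbor} gives the entrywise bound
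\[
|\sfH(t)\psi_s-\Lambda(s)\psi_s|\le CQ|t-s|\,\psi_s,\qquad s,t\in[0,1].
\]
Pairing with a positive left eigenvector of $\sfH(t)$ shows that $|\Lambda(t)-\Lambda(s)|\le CQ|t-s|$. Consequently
\[
\psi_s\exp\int_s^t\big[\Lambda(\tau)\pm2CQ(\tau-s)\big]\frac{\rd\tau}{\tau}
\]
is a supersolution (for $+$) or a subsolution (for $-$) of \eqref{e:ode} on $[s,1]$. It follows that
\[
\log\max g_t\le\log\max g_s+\int_s^t\Lambda(\tau)\frac{\rd\tau}{\tau}+CQ\frac{(t-s)^2}{s}+\Xi,
\]
with the analogous lower bound for $\log\min g_t$. Apply these bounds between consecutive points $t_j=(j/L)^2$, $1\le j\le L$, noting that $(t_{j+1}-t_j)^2/t_j\le9/L^2$. The interval $[0,t_1]$ contributes an error of at most $2Q/L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:action}]
Replacing $(k,\lambda)$ by $(nk,n\lambda)$ multiplies $Q$ and $S$ by $n$ and leaves $\Xi$ unchanged. So the first assertion follows from Lemma \ref{l:adiabatic}. In particular $S$ is $W$-invariant in each argument and satisfies the bound of Lemma \ref{l:lip}. Both sides of \eqref{e:action} are therefore continuous. We may thus let $n$ run over the integers and assume that every $n\lambda$ is generic.

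Let $h$ be the function of Lemma \ref{l:infty} for the parameters $(nk,n\lambda)$. Define $P_n$ as $P$, with $k_\alpha+2k_{2\alpha}$ replaced by $k_\alpha+2k_{2\alpha}-1/n$. Take $n$ large enough that these numbers are nonnegative. By \eqref{e:schr},
\[
\frac1{2n}\Delta h+\ip{\lambda}{\nabla h}=nP_nh\quad\text{on }\cC^\circ,
\]
and $h$ vanishes on the walls. Let $\mathsf Z_t=x+t\lambda+n^{-1/2}B_t$, where $B$ is a standard Brownian motion in $V$, and let $\zeta$ be its exit time from $\cC^\circ$. It\^o's formula and the polynomial growth of $h$ give $h(x)=\bE[h(\mathsf Z_t)\exp(-n\int_0^tP_n(\mathsf Z_s)\rd s);\,t<\zeta]$. As $t\to\infty$, the event $|B_t|>t^{2/3}$ contributes $o(1)$, and on its complement $h(\mathsf Z_t)\to\bc_{nk}(n\lambda)$ uniformly. Almost surely on $\{\zeta<\infty\}$, the path spends positive time in the region where $P_n=\infty$. Hence
\begin{equation}\label{e:FK}
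h(x)=\bc_{nk}(n\lambda)\,e_n,\qquad e_n=\bE\exp\Big(-n\int_0^\infty P_n(\mathsf Z_t)\,\rd t\Big).
\end{equation}
By Stirling's formula, $n^{-1}\log\bc_{nk}(n\lambda)\to E_1(\rho)-E_\eps(\lambda)$. It remains to show that $n^{-1}\log e_n\to-A(x,\lambda)$.

For $M>1$, the function $P^M=\min\{(1-1/M)P,M\}$ is bounded and continuous on $V$, and $P_n\ge P^M$ for large $n$. The theorems of Schilder and Varadhan \cite{DZ} give
\[
\limsup_{n\to\infty}\frac1n\log e_n\le-\inf_v\int_0^M\Big[\frac12|v_t|^2+P^M(z_t)\Big]\rd t.
\]
This infimum increases to $A(x,\lambda)$ as $M\to\infty$. Indeed, near-minimizers have a weakly convergent subsequence in $L^2$, their paths converge locally uniformly, and monotone convergence applies.

Conversely, let $v$ have finite cost. Choose $M$ so that the event
\[
\Omega_M=\Big\{\Big|\int_0^\infty\ip{v_t}{\rd B_t}\Big|\le M,\ \ |B_t|\le M(1+t)\text{ for all }t\Big\}
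\]
has positive probability. The Cameron--Martin formula and $P_n\le P$ give
\[
e_n\ge\mathbb P(\Omega_M)\exp\Big(-M\sqrt n-n\int_0^\infty\Big[\frac12|v_t|^2+\sup_{|\xi|\le M(1+t)/\sqrt n}P(z_t+\xi)\Big]\rd t\Big).
\]
By \eqref{e:away}, the supremum is $O((1+t)^{-2})$ uniformly for large $n$. So the integral converges to the cost of $v$.
\end{proof}

The next lemma compares $S$ with a subsolution of its Hamilton--Jacobi equation. We will use it twice.

\begin{lem}\label{l:sub}
Let $\eps=0$ and $\lambda\in\cC^\circ$. Let $f$ be a pointwise limit on $\cC^\circ$ of $C^1$ functions that satisfy
\begin{equation}\label{e:sub}
|\nabla f|^2+2\sum_\alpha k_\alpha\frac{\partial_\alpha f}{\ip{\alpha}{z}}\le|\lambda|^2.
\end{equation}
Suppose that $\liminf_{t\to\infty}[f(z_t)+D(z_t)-\ip{\lambda}{z_t}]\ge c$ whenever $z_t/t\to\lambda$. Then
\[
f(x)\ge S_k(\lambda,x)+c+E_0(\lambda)-E_1(\rho),\qquad x\in\cC^\circ.
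\]
\end{lem}

\begin{proof}
Equation \eqref{e:schr} with $\lambda=0$ gives $|\nabla D|^2=2P$. Thus \eqref{e:sub} says that $|\nabla(f+D)|^2\le|\lambda|^2+2P$. For such an $f$ and a path of finite cost in \eqref{e:A},
\[
\frac{\rd}{\rd t}\big[(f+D)(z_t)-\ip{\lambda}{z_t}\big]\le\frac12|\lambda|^2+P(z_t)+\frac12|\dot z_t|^2-\ip{\lambda}{\dot z_t}=\frac12|v_t|^2+P(z_t).
\]
The integral of this inequality over $[0,T]$ passes to pointwise limits. Let $T\to\infty$ and minimize over $v$, to get $f(x)+D(x)-\ip{\lambda}{x}\ge c-A(x,\lambda)$. Now use \eqref{e:action}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:twosided}]
Give $Wx$ the uniform probability measure. In the rational case $\sfH(t)$ is symmetric, so $t\,\partial_t\log\|g_t\|_{L^2}\le\Lambda(t)$. Therefore
\begin{equation}\label{e:L2}
J_{k,\lambda}(x)=\|g_1\|_{L^1}\le\|g_1\|_{L^2}\le e^{S_k(\lambda,x)}.
\end{equation}

For the lower bound, we may assume $x,\lambda\in\cC^\circ$. Since $f=\log J_{k,\lambda}$ is convex, \eqref{e:logJ} implies \eqref{e:sub}. Lemmas \ref{l:infty} and \ref{l:sub} give $f(x)\ge S_k(\lambda,x)+\kappa$, where
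\[
\kappa=\log\bc_k(\lambda)+E_0(\lambda)-E_1(\rho)=\sum_\alpha\int_{\rho_\alpha}^{\rho_\alpha+k_\alpha}\Big(\frac{\Gamma'(s)}{\Gamma(s)}-\log s\Big)\rd s.
\]
The integrand lies between $-1/s$ and $-1/(2s)$. So \eqref{e:mac} yields
\begin{equation}\label{e:kappa}
-\log|W|\le\kappa\le-\tfrac12\log|W|,
\end{equation}
which completes the proof.
\end{proof}

\begin{remark}
Neither constant in Theorem \ref{t:twosided} can be improved uniformly in $k$. The upper bound is attained at $x=0$. Along $x=t\lambda$, $t\to\infty$, we have $\log J-S\to\kappa$, and $\kappa\to-\log|W|$ as $k\to0$ along a ray.
\end{remark}

\section{Large-$N$ asymptotics of Bessel and hypergeometric functions}\label{s:main}

\subsection{The limit theorem}

From now on $V=\R^N$. In \emph{type $A$}, the positive roots are $e_j-e_i$ for $i<j$, with multiplicity $\theta>0$, and we put $\eta=a=b=0$. In \emph{type $BC$} we put $\eta=1$. The positive roots are then $e_j\pm e_i$ for $i<j$, $e_i$, and $2e_i$, with multiplicities
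\[
k_{\sqrt2}=\theta>0,\qquad k_1=a\theta N\ge0,\qquad k_2=b\theta N\ge0.
\]
If exactly one of $a,b$ vanishes, we discard the corresponding roots and obtain $B_N$ or $C_N$. In the rational case these two systems give the same functions, so we take $b=0$ and speak of type $B$. Type $D$ is treated in Remark \ref{r:D}.

A \emph{profile} is a nondecreasing function on $(0,1)$, required to be nonnegative if $\eta=1$. Let $\cQ_p$ be the set of profiles in $L^p(0,1)$. We identify $x\in\cC^+$ with the profile $u\mapsto x_{\lceil Nu\rceil}$, which is the quantile function of its empirical measure. Thus $\|x\|_p^p=N^{-1}\sum|x_i|^p$. Convergence of profiles almost everywhere is weak convergence of the measures, and convergence in $L^p$ is convergence in $W_p$. For a profile $X$, we write $\bar X\in\cC^+$ for its vector of averages over the intervals $I_i=(\frac{i-1}N,\frac iN]$.

Let $\omega(u)=1+u$. Call $X$ \emph{regular} if it is bounded and $X-\delta\omega$ is a profile for some $\delta>0$. Regular profiles are dense in $\cQ_p$ for all $1\le p\le\infty$. For regular $X,Y$, define
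\begin{equation}\label{e:cA}
\cA(X,Y)=\inf_v\int_0^\infty\!\!\int_0^1\Big[\frac12v_t^2+\frac{\pi^2}{6(Z_t')^2}+U(Z_t)\Big]\rd u\,\rd t,\qquad U(s)=\frac{a(a+2b)}{2\sigma(s)^2}+\frac{2b^2}{\sigma(2s)^2}.
\end{equation}
The infimum is over those $v\in L^2((0,\infty)\times(0,1))$ for which $Z_t=X+tY+\int_0^tv_s\,\rd s$ is a profile for all $t$. Here $Z_t'$ is the almost everywhere derivative in $u$, and $U\equiv0$ if $a=b=0$. The choice $v=0$ shows that $\cA(X,Y)<\infty$. Next put
\begin{align*}
\Sigma_f(X)&=\iint_{u<u'}\big[\log f(X(u')-X(u))+\eta\log f(X(u')+X(u))\big]\rd u\,\rd u',\\
\cD(X)&=\Sigma_\sigma(X)+\int_0^1\big[a\log\sigma(X)+b\log\sigma(2X)\big]\rd u,\\
\cE_\eps(Y)&=\Sigma_{\rm id}(Y)+\int_0^1\Big[\int_0^a\log(2Y+\eps s)\,\rd s+\int_0^b\log\big(Y+\eps(\tfrac a2+s)\big)\rd s\Big]\rd u.
\end{align*}
Finally, with $r(u)=u+a/2+b$, let
\begin{equation}\label{e:I}
I(X,Y)=\int_0^1XY\,\rd u-\cA(X,Y)-\cD(X)-\cE_\eps(Y)+\cE_1(r).
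\end{equation}

\begin{thm}\label{t:main}
Fix $\eps\in\{0,1\}$ and one of the types $A$, $BC$. For all conjugate exponents $p,q\in[1,\infty]$, the functional $I$ extends continuously to $\cQ_p\times\cQ_q$.

Let the parameters $\theta_N,a_N,b_N$ satisfy
\[
\theta_NN\to\infty,\qquad a_N\to a<\infty,\qquad b_N\to b<\infty.
\]
Let $x^N,y^N\in\cC^+$ converge almost everywhere to profiles $X,Y$. Suppose that, for some conjugate $p,q$ with $1\le p<\infty$, one of the two sequences converges in $L^p$ and the other is bounded in $L^q$. Then
\[
\lim_{N\to\infty}\frac{1}{\theta_NN^2}\log F_{k,\theta_NNy^N}(x^N)=I(X,Y).
\]
\end{thm}

\begin{remark}
If $Z_t$ is the quantile function of a density $\varrho_t$, then $\int(Z_t')^{-2}\rd u=\int\varrho_t^3$. Thus \eqref{e:cA} is the action of a fluid with prescribed initial positions and final velocities. When $\eps=0$, the substitution $Z_t=(1+t)\tilde Z_{t/(1+t)}$ turns it into a problem on $[0,1]$ with endpoints $X$ and $Y$. Then $\theta I$ is the functional of \cite{HM}, with $\alpha=a$ and $\beta=2\theta$, and with the measures dilated by $\sqrt2$ in type $B$. When $a=b=0$, the hyperbolic limit is the rational limit plus $\Sigma_{\rm id}(X)-\Sigma_\sigma(X)$. Otherwise the potential $U$ changes as well.
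\end{remark}

\begin{remark}\label{r:D}
The theorem holds in type $D$, with $a=b=0$ and with the hypotheses imposed on the absolute values of the coordinates. Indeed, the type $BC$ function with $a=b=0$ is the average of the type $D$ function at two points that differ in the sign of the smallest coordinate. By Lemma \ref{l:lip}, the logarithms of these two values differ by at most $2\theta N\|x^N\|_1(\|y^N\|_\infty+1)$. This is $o(\theta N^2)$, because $y^N$ converges in $L^1$.
\end{remark}

For the proof, write
\[
f_N(x,y)=\frac{\log F_{k,\theta Ny}(x)}{\theta N^2},\qquad s_N(x,y)=\frac{S_k(\theta Ny,x)}{\theta N^2}.
\]
The second function is defined when $k>0$ and does not depend on $\theta$. By Lemma \ref{l:lip}, both $f=f_N$ and $f=s_N$ satisfy, for all conjugate $p,q$,
\begin{equation}\label{e:lip}
|f(x,y)-f(x',y)|\le\|x-x'\|_p\big(\|y\|_q+\eps(1+a+b)\big),\qquad |f(x,y)-f(x,y')|\le\|x\|_p\|y-y'\|_q.
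\end{equation}
We first show that $s_N\to I$, and then that $f_N-s_N\to0$.

\subsection{The continuum limit of the action}

Rescaling time by $\theta N$ in \eqref{e:A} gives $A(x,\theta Ny)=\theta N^2\cA_N(x,y)$, where
\begin{gather*}
\cA_N(x,y)=\inf_v\int_0^\infty\Big[\frac12\|v_t\|_2^2+\cP_N(z_t)+\int_0^1U(z_t)\,\rd u\Big]\rd t,\qquad z_t=x+ty+\int_0^tv_s\,\rd s\in\cC^+,\\
\cP_N(z)=\frac1{N^3}\sum_{i<j}\big[\sigma(z_j-z_i)^{-2}+\eta\,\sigma(z_j+z_i)^{-2}\big].
\end{gather*}

\begin{lem}\label{l:gamma}
Let $Z\in\cQ_2$.
\begin{enumerate}
\item For every $N$, we have $\cP_N(\bar Z)\le\frac{\pi^2}6\int_0^1(Z')^{-2}$. Consequently $\cA_N(\bar X,\bar Y)\le\cA(X,Y)$ for regular $X,Y$, with the same $a,b$ on both sides.
\item If $z^N\in\cC^+$ converges to $Z$ weakly in $L^2$, then $\liminf\cP_N(z^N)\ge\frac{\pi^2}6\int_0^1(Z')^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $i+m\le N$, let $\pi_{i,m}$ be the law of the sum of independent uniform variables on $I_i$ and on $(0,m/N)$. Then $\bar Z_{i+m}-\bar Z_i\ge\frac mN\int Z'\,\rd\pi_{i,m}$, and $\sum_i\pi_{i,m}\le N\,\rd u$. Jensen's inequality gives
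\[
\sum_i(\bar Z_{i+m}-\bar Z_i)^{-2}\le\frac{N^3}{m^2}\int_0^1(Z')^{-2}.
\]
Sum over $m$ and use $\sigma(s)\ge s$. If $\eta=1$, apply the same argument to the odd extension of $Z$ to $(-1,1)$. This doubles the right side, and each term of $\cP_N$ then appears twice on the left. For the last assertion, average an admissible path over the intervals $I_i$ and use the convexity of $v^2$ and $U$.

(2) By monotonicity, $z^N\to Z$ at each continuity point of $Z$. Fix $m$ and continuity points $0<u<u'<1$. The sum of $z^N_{i+m}-z^N_i$ over $Nu<i\le Nu'$ telescopes to $m(Z(u')-Z(u))+o(1)$. Since $\sigma^{-2}$ is convex and $\sigma(s)\sim s$ at $0$,
\[
\liminf_{N\to\infty}\frac1{N^3}\sum_{Nu<i\le Nu'}\sigma(z^N_{i+m}-z^N_i)^{-2}\ge\frac{u'-u}{m^2}\Big(\frac{Z(u')-Z(u)}{u'-u}\Big)^{-2}.
\]
Sum over $m$ and over the intervals of a partition of a compact subinterval of $(0,1)$. Then refine the partition and exhaust $(0,1)$. The difference quotients tend to $Z'$ almost everywhere, and Fatou's lemma finishes the proof.
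\end{proof}

\begin{prop}\label{p:cont}
Let $X,Y$ be regular and $(a_N,b_N)\to(a,b)$, with $a_N+b_N>0$ if $\eta=1$. Then $s_N(\bar X,\bar Y)\to I(X,Y)$.
\end{prop}

\begin{proof}
We pass to the limit in \eqref{e:action}. The coordinates of $\rho/\theta N$ are $(i-1)/N+a_N/2+b_N$, up to an irrelevant common shift in type $A$. After division by $\theta N^2$, the quantities
\[
D(\bar X),\qquad E_\eps(\theta N\bar Y)-\gamma\log(\theta N),\qquad E_1(\rho)-\gamma\log(\theta N)
\]
are Riemann sums for $\cD(X)$, $\cE_\eps(Y)$ and $\cE_1(r)$. They converge by dominated convergence, since regularity leaves only integrable logarithmic singularities. It remains to show that $\cA_N(\bar X,\bar Y)\to\cA(X,Y)$. Write $U_N$ for $U$ with parameters $a_N,b_N$.

Let $v$ have finite cost in \eqref{e:cA}. By convexity, replacing $v$ by $(1-s)v$ increases the cost by at most $O(s)$. If $\eta=1$, the new path satisfies $Z_t\ge s(X+tY)\ge cs(1+t)$, and so $\iint U_N(Z_t)\to\iint U(Z_t)$. Lemma \ref{l:gamma}(1) now gives $\limsup\cA_N(\bar X,\bar Y)\le\cA(X,Y)$.

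Conversely, take near-minimizers $v^N$ along a subsequence realizing the lower limit. They are bounded in $L^2((0,\infty)\times(0,1))$, so we may assume that they converge weakly to some $v$. For each $t$, the profiles $z^N_t$ converge weakly to $Z_t=X+tY+\int_0^tv_s\,\rd s$. Hence $Z_t$ is a profile, and the convergence holds almost everywhere. The kinetic term is weakly lower semicontinuous. The other two terms are handled by Lemma \ref{l:gamma}(2) and Fatou's lemma. Thus $\liminf\cA_N(\bar X,\bar Y)\ge\cA(X,Y)$.
\end{proof}

\subsection{A Harnack inequality on the orbit}

To reach the whole range $\theta N\to\infty$ with Lemma \ref{l:adiabatic}, we need $\Xi=O(N)$. This holds when $x$ has few distinct coordinates.

\begin{lem}\label{l:harnack}
Let $x\in\cC^+$ have at most $m$ distinct coordinates, with $x_1=0$ if $\eta=1$. Let $C_0\ge1$, and suppose that $\psi:Wx\to(0,\infty)$ satisfies
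\begin{equation}\label{e:super}
\sum_{\alpha:\,|\alpha|^2=2}\psi(s_\alpha z)\le C_0N^2\psi(z),\qquad z\in Wx.
\end{equation}
Then $\max\psi\le e^{CN}\min\psi$, where $C$ depends only on $m$ and $C_0$.
\end{lem}

\begin{proof}
Let $z^*$ maximize $\psi$. For $z\in Wx$, put $T(z)=\{i:z_i\ne z_i^*\}$, and let $\mu_d=\min\{\psi(z):|T(z)|\le d\}$. Write $[s]=s$ if $\eta=0$ and $[s]=|s|$ if $\eta=1$. The families $([z_i])_{i\in T(z)}$ and $([z^*_i])_{i\in T(z)}$ are rearrangements of each other.

Suppose that $|T(z)|=d\ge2m$. Some value $c$ occurs $n\ge d/m\ge2$ times in each family. Take distinct $i,j\in T(z)$ with $[z_i]=[z^*_j]=c$. A reflection in $e_i-e_j$ or $e_i+e_j$ puts $z^*_j$ in position $j$ and changes only positions $i$ and $j$. It therefore decreases $|T(z)|$. There are at least $n(n-1)/2\ge d^2/4m^2$ such positive roots, so \eqref{e:super} gives
\[
\mu_d\ge\frac{d^2}{4m^2C_0N^2}\,\mu_{d-1}.
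\]

If $|T(z)|<2m$, then $z$ is joined to $z^*$ by at most $6m$ such reflections. First match the values $[z_i]$ by transpositions within $T(z)$. Then correct each wrong sign by $s_{e_i-e_j}s_{e_i+e_j}$, where $j$ is the position of a zero coordinate. Thus $\mu_{2m-1}\ge(C_0N^2)^{-6m}\psi(z^*)$. Altogether,
\[
\min\psi\ge(C_0N^2)^{-6m}\frac{(N!)^2}{(4m^2C_0N^2)^N}\,\psi(z^*)\ge e^{-CN}\psi(z^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:cont}, $I$ satisfies \eqref{e:lip} on regular profiles. So it extends continuously to each $\cQ_p\times\cQ_q$, and the extension satisfies \eqref{e:lip}. The extensions are compatible, since truncating at height $K$ and adding $\omega/K$ approximates a profile in every $L^p$ to which it belongs. If $\eta=1$ and $a_N=b_N=0$, replace $a_N$ by a number in $(0,1/N)$ so small that $f_N(x^N,y^N)$ changes by at most $1/N$. We may thus assume $k>0$.

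Suppose first that $X,Y$ are regular and that $x^N=\bar X$, $y^N=\bar Y$. Fix $\delta>0$. Let $\tilde x$ be obtained by rounding the coordinates of $\bar X$ down to multiples of $\delta$ and, if $\eta=1$, setting the first coordinate to zero. Apply Lemma \ref{l:adiabatic} to $\tilde x$ and $\lambda=\theta N\bar Y$. Here $K=O(1)$ and $Q=O(\theta N^2)$. So \eqref{e:neighbor} implies \eqref{e:super} with $C_0=O(1)$, and Lemma \ref{l:harnack} gives $\Xi\le C_\delta N$. With $L=\lceil\sqrt{\theta N}\rceil$ we obtain
\[
|f_N(\tilde x,\bar Y)-s_N(\tilde x,\bar Y)|\le C_\delta(\theta N)^{-1/2}\to0.
\]
Since $\|\tilde x-\bar X\|_1\le\delta+O(1/N)$ and $\delta$ is arbitrary, \eqref{e:lip} and Proposition \ref{p:cont} give $f_N(\bar X,\bar Y)\to I(X,Y)$.

In general, suppose that $x^N\to X$ in $L^p$ and that $y^N$ is bounded in $L^q$; the other case is the same with the roles exchanged. Since $q>1$, we have $Y\in L^q$ and $y^N\to Y$ in $L^1$. Choose a regular $X_*$ with $\|X-X_*\|_p\le\delta$, and then a regular $Y_*$ with $\|X_*\|_\infty\|Y-Y_*\|_1\le\delta$. Two applications of \eqref{e:lip} bound each of
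\[
\limsup_{N\to\infty}|f_N(x^N,y^N)-f_N(\bar X_*,\bar Y_*)|\qquad\text{and}\qquad|I(X,Y)-I(X_*,Y_*)|
\]
by $C\delta$, with $C$ independent of $\delta$. The theorem follows from the regular case.
\end{proof}

Since the sequences $a_N,b_N$ in the theorem are arbitrary, a diagonal argument shows that $I(X,Y)$ is continuous in $(a,b)$.

\section{Non-asymptotic estimates for generalized Bessel functions}\label{s:rate}

In the rest of the paper $\eps=0$, and the type is $A$ or $B$. Put
\[
R(X,Y)=\int_0^1XY\,\rd u-I(X,Y).
\]
By (F2) and Theorem \ref{t:main}, $I(tX,Y)=I(X,tY)$ for $t>0$, and $R$ does not decrease when a bounded profile is added to either argument. Let $X_K$ denote the truncation of $X$ to $[-K,K]$. Then $X-X_K$ is again a profile.

\begin{thm}\label{t:rate}
There is an absolute constant $C$ such that, for all $N\ge2$, $\theta>0$, $a\ge0$ and $x,y\in\cC^+$,
\[
-\log|W|-C\theta N\ell\le\log J_{k,\theta Ny}(x)-\theta N^2I(x,y)\le C\theta N\ell,\qquad\ell=\log\big(N+a+\|x\|_1\|y\|_1\big).
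\]
\end{thm}

\begin{cor}\label{c:tails}
Suppose that $\theta_NN/\log N\to\infty$ and $a_N\to a<\infty$. Let $x^N\to X$ and $y^N\to Y$ almost everywhere, with $\log(1+|x^N|)$ and $\log(1+|y^N|)$ uniformly integrable on $(0,1)$. Then $R(X,Y):=\lim_{K\to\infty}R(X_K,Y_K)$ is finite, and
\[
\frac1{\theta_NN^2}\log J_{k,\theta_NNy^N}(x^N)=\frac1N\sum_{i=1}^Nx^N_iy^N_i-R(X,Y)+o(1).
\]
\end{cor}

\begin{remark}
Both statements hold in type $D$, with $a=0$, for arguments with nonnegative coordinates, after adding $\log2$ to the upper bound. Indeed, Demni's formula \cite{Dem} writes the type $D$ function as the type $B$ function with $k_1=0$, plus $\prod_ix_i\lambda_i$ times a positive function. With the averaging identity of Remark \ref{r:D}, this gives $J^B\le J^D\le2J^B$.
\end{remark}

\begin{remark}
For fixed $\theta$ and bounded second moments, Corollary \ref{c:tails} shows that the limit is $I(X,Y)$ exactly when $\int x^Ny^N\to\int XY$. This is not automatic. Start from regular profiles and, for even $N$, replace the largest coordinates of $\bar X$ and $\bar Y$ by $\sqrt N$. The weak limits are unchanged, but $\int x^Ny^N$ increases by $1+o(1)$. So the second moment hypothesis of \cite[Theorem 3.2]{HM}, as stated in the May 2023 preprint, must be supplemented by this condition.
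\end{remark}

We first evaluate the constant term.

\begin{lem}\label{l:const}
Let $\theta=1$ and, in type $B$, let $k_1>0$ satisfy $aN\le k_1\le aN+\frac12$. Then
\[
|E_1(\rho)-\gamma\log N-N^2\cE_1(r)|\le CN\log(N+a).
\]
\end{lem}

\begin{proof}
Let $g(s)=s\log s-s$ and $w_j=(j-1+k_1)/N$. For $\alpha=e_j-e_i$, $e_j+e_i$ and $e_j$, the number $\rho_\alpha$ equals $j-i$, $i+j-2+k_1$ and $2j-2+k_1$ respectively. The sums over $i<j$ telescope, and we find
\[
E_1(\rho)-\gamma\log N=N\sum_{j=1}^N\big[g(j/N)-g(1/N)+\eta\,(g(2w_j)-g(w_j))\big].
\]
Letting $N\to\infty$ identifies $\cE_1(r)=\int_0^1[g(u)+\eta(g(2u+2a)-g(u+a))]\,\rd u$. The integrand has total variation $O(\log(2+a))$ on $[0,1]$, and $N^2|g(1/N)|=N(1+\log N)$. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
By continuity we may assume that $x,y\in\cC^\circ$, and that $a>0$ in type $B$. By Theorem \ref{t:twosided}, it suffices to prove $|s_N(x,y)-I(x,y)|\le C\ell/N$. For this we may take $\theta=1$. Put $\lambda=Ny$.

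\emph{Lower bound on $s_N$.} By scaling, assume $\|x\|_1=\|y\|_1=\tau$. Let
\[
\delta=\frac1{N(2+a)(1+\tau)},\qquad X=x+\delta(\omega+a),\qquad Y=y+\delta(\omega+a).
\]
Then $X,Y$ are regular and $\log(1/\delta)\le C\ell$. By \eqref{e:lip}, both $s_N(\bar X,\bar Y)-s_N(x,y)$ and $I(X,Y)-I(x,y)$ are $O(1/N)$. The same is true of $\int\bar X\bar Y-\int XY$. We compare \eqref{e:action} with \eqref{e:I} term by term, using Lemmas \ref{l:gamma}(1) and \ref{l:const}. Since $E_0=D+aN^2\log2$ and $\cE_0=\cD+a\log2$, it only remains to prove
\begin{equation}\label{e:entropy}
N^{-2}D(\bar X)\le\cD(X)+C\ell/N,
\end{equation}
and the same bound for $Y$.

Let $(u,u')$ be uniform on $I_i\times I_j$, with $i<j$. Then $X(u')\pm X(u)=(\bar X_j\pm\bar X_i)(1+h\xi)$, where $\xi$ has the symmetric triangular law on $[-1,1]$ and $0<h\le1/(j-i)$. By symmetry and concavity,
\[
\bE\log(1+h\xi)=\tfrac12\bE\log(1-h^2\xi^2)\ge\tfrac12h^2\,\bE\log(1-\xi^2)\ge-Ch^2.
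\]
So these squares contribute an error of at most $CN^{-2}\sum_{i<j}(j-i)^{-2}\le C/N$. The same argument applies to $a\int\log X$, with $\xi$ uniform and $h\le1/(N(1+a))$. Finally, $X(u')\pm X(u)\ge\delta(u'-u)$ for $u<u'$, so the diagonal squares contribute at least $-C\ell/N$ to $\cD(X)$. This proves \eqref{e:entropy}.

\emph{Upper bound on $s_N$.} In type $B$, we first increase $k_1$ from $aN$ to $aN+\frac12$. This changes the symmetric matrix $\sfH(t)$ by an operator of norm at most $N$. Before and after the change, $|\Lambda(t)|\le tN^3\|x\|_1\|y\|_1$. Hence $S$ changes by at most $CN\ell$. For the rest of the proof, $S$, $D$, $E_0$, $E_1$, $\rho$ and $\gamma$ refer to the new multiplicity. The parameter $a$ in the continuum functionals is unchanged.

We apply Lemma \ref{l:sub} to $f(z)=N^2I(z,y)$. For $M\ge1$, let $\hat z\in\R^{MN}$ consist of the coordinates of $z$, each repeated $M$ times. Let $\varphi$ be the logarithm of the Bessel function in $MN$ variables with spectral parameter $MN\hat y$, with $\theta=1$ and, in type $B$, with $k_1=aMN+\frac12$. Put $f^{(M)}(z)=M^{-2}\varphi(\hat z)$. By Theorem \ref{t:main}, $f^{(M)}\to f$ pointwise as $M\to\infty$.

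Since $\varphi$ is convex and invariant under reflections, all terms on the left of its equation \eqref{e:logJ} are nonnegative. Discard the Laplacian and the roots that vanish at $\hat z$, and evaluate the rest at $\hat z$ by continuity. At this point each partial derivative of $\varphi$ in the $i$th block equals $M\partial_if^{(M)}(z)$. In type $B$, the short roots and the roots $e_l+e_{l'}$ within the $i$th block together give $2\partial_if^{(M)}/z_i$ the coefficient
\[
M^2\big(aMN+\tfrac12\big)+M\binom M2=M^3\big(aN+\tfrac12\big).
\]
The gradient term, the roots joining different blocks, and the right side are also $M^3$ times their counterparts in \eqref{e:sub}. Thus $f^{(M)}$ satisfies \eqref{e:sub}.

Next let $z=z_t$ with $z_t/t\to\lambda$, and put $X=z+N\sqrt t\,\omega$ and $Y=y+\omega/\sqrt t$. Then
\[
R(z,y)\le R(X,Y)=\cA(X,Y)+\cD(X)+\cE_0(Y)-\cE_1(r).
\]
Taking $v=0$ gives $\cA(X,Y)\le\pi^2/(6N)+o(1)$ as $t\to\infty$. On the diagonal squares $I_i\times I_i$, the terms of $\cD(X)+\cE_0(Y)$ that involve differences add up to $\log(N(u'-u)^2)\le0$. In all remaining terms we may replace $X,Y$ by $z,y$, with an error $o(1)$. These terms then sum to $N^{-2}[D(z)+E_0(y)]+\eta(\log2)/(2N)$. Here the terms involving sums on the diagonal squares account for the extra $\frac12$ in $k_1$. Therefore
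\[
\liminf_{t\to\infty}\big[f(z_t)+D(z_t)-\ip{\lambda}{z_t}\big]\ge-E_0(y)+N^2\cE_1(r)-CN.
\]
Since $E_0(\lambda)=E_0(y)+\gamma\log N$, Lemmas \ref{l:sub} and \ref{l:const} give $N^2I(x,y)\ge S_k(\lambda,x)-CN\ell$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tails}]
We claim that for bounded profiles $X,Y$ and $K\ge2$,
\begin{equation}\label{e:tail}
0\le R(X,Y)-R(X_K,Y_K)\le\frac CK+C\int_{|X|>K}\log(1+|X|)+C\int_{|Y|>K}\log(1+|Y|),
\end{equation}
with $C$ depending only on an upper bound for $a$. Put $\delta=K^{-2}$. Monotonicity gives the first inequality, and also $R(X,Y)\le R(X+\delta\omega,Y+\delta\omega)$. By \eqref{e:lip}, $R(X_K+\delta\omega,Y_K+\delta\omega)\le R(X_K,Y_K)+C/K$. We compare these two regular pairs using \eqref{e:I}. Adding profiles to the arguments of $\cA$ cannot increase it, since we may keep the same $v$. The integrands of $\Sigma_{\rm id}(X+\delta\omega)$ and $\Sigma_{\rm id}(X_K+\delta\omega)$ agree unless $m=\max(|X(u)|,|X(u')|)$ exceeds $K$. In that case they differ by at most $2\log(1+2m^3/|u'-u|)$. Integrating this bound, and treating the single integrals and $Y$ in the same way, proves \eqref{e:tail}.

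Uniform integrability implies that $\log(1+\|x^N\|_\infty\|y^N\|_\infty)=o(N)$. So Theorem \ref{t:rate} gives $f_N(x^N,y^N)=\int x^Ny^N-R(x^N,y^N)+o(1)$, where $R$ has parameter $a_N$. For fixed $K$, $R(x^N_K,y^N_K)\to R(X_K,Y_K)$, by \eqref{e:lip} and continuity in $a$. Estimate \eqref{e:tail} allows us to let $K\to\infty$ uniformly in $N$, and it shows that the limit is finite.
\end{proof}

\section{A variational formula without entropy}\label{s:static}

For singular measures the individual terms of \eqref{e:I} diverge. We obtain a formula that applies to them directly by letting $N\to\infty$ in the definition of $S$, rather than in \eqref{e:action}.

Let $\Omega=(0,1)$ in type $A$. In type $B$ let $\Omega=(-1,1)$, and extend profiles to odd functions. Integrals over $\Omega$ are taken against the uniform probability measure. Let $\cK$ be the set of kernels $\chi\ge0$ on $\Omega^2$ such that $\chi^2$ is a probability density with uniform marginals and, in type $B$, $\chi(-u,-u')=\chi(u,u')$. We regard $\chi$ as a Hilbert--Schmidt operator on $L^2(\Omega)$ and define
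\[
\cH_t(\chi)=t\iint X(u)Y(u')\chi(u,u')^2-\frac{1+\eta}2\Big(1-\Tr(\chi\chi^*)^2\Big)-a\Big(1-\iint\chi(u,u')\chi(-u,u')\Big).
\]
The last term is absent in type $A$.

\begin{thm}\label{t:static}
For conjugate $p,q\in[1,\infty]$ and all $X\in\cQ_p$, $Y\in\cQ_q$,
\[
I(X,Y)=\int_0^1\sup_{\chi\in\cK}\cH_t(\chi)\,\frac{\rd t}t.
\]
\end{thm}

\begin{proof}
The two expressions in large parentheses are nonnegative and vanish at $\chi=1$. So the right side is finite, and by H\"older's inequality it satisfies \eqref{e:lip}. By the approximation argument that ends the proof of Theorem \ref{t:main}, we may assume that $X$ and $Y$ are given by points of $\cC^\circ\subset\R^m$. They are then constant on the intervals of length $1/m$ that partition $\Omega$.

Replace $\chi\in\cK$, on each of the resulting squares, by its root mean square. The new kernel lies in $\cK$, and the first term of $\cH_t$ is unchanged. The other terms do not decrease. This follows from the Cauchy--Schwarz inequality and from the bound $\Tr(T_1T_2^*T_3T_4^*)\le\prod_i\|T_i\|_{HS}$ applied to the blocks of $\chi$, both of which are equalities for constant blocks. So it suffices to take the supremum over block-constant kernels.

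Let $N$ be a multiple of $m$, and let $x,y\in\R^N$ represent $X,Y$. Take $\theta=1$ and, in type $B$, $a_N=a+1/N$. The \emph{table} $n=(n_{ij})$ of a point $z\in Wx$ counts the indices $l$ with $z_l=X_i$ and $y_l=Y_j$. Here $1\le j\le m$, while $i$ runs over $\{1,\dots,m\}$ in type $A$ and over $\{\pm1,\dots,\pm m\}$ in type $B$, with $X_{-i}=-X_i$. Let $\chi_n\in\cK$ be the block-constant kernel such that $\chi_n^2$ gives mass $n_{ij}/N$ to the square $(i,j)$, taken together with its mirror image in type $B$.

The matrix $\sfH(t)$ commutes with the permutations that fix $y$, so its Perron--Frobenius vector depends only on the table. Let $|n\rangle$ be the normalized indicator of the points with table $n$. Define the usual lowering operators $\sfb_{ij}|n\rangle=\sqrt{n_{ij}}\,|n-e_{ij}\rangle$. On the span of the vectors $|n\rangle$, the standard formulas for one-body and two-body operators on symmetric tensors give
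\[
\sfH(t)+\gamma=tN\sum X_iY_j\,\sfb_{ij}^*\sfb_{ij}+\frac12\sum\big(\sfb^*_{i'j}\sfb^*_{ij'}+\eta\,\sfb^*_{-i',j}\sfb^*_{-i,j'}\big)\sfb_{ij}\sfb_{i'j'}+a_NN\sum\sfb^*_{-i,j}\sfb_{ij}.
\]
Each monomial shifts $n$ by a bounded vector, and the off-diagonal entries are nonnegative. Replacing every $\sfb_{ij}$ and $\sfb^*_{ij}$ by $\sqrt{n_{ij}}$ changes each weight by $O(N^{3/2})$. Since $\gamma/N^2\to(1+\eta)/2+a$, the row sum of $\sfH(t)$ at $n$ equals $N^2(\cH_t(\chi_n)+o(1))$, uniformly in $n$. Hence $\limsup\Lambda(t)/N^2\le\sup\cH_t$.

For the converse, fix a strictly positive block-constant $\chi\in\cK$; such kernels are dense among the block-constant ones. Test $\sfH(t)$ on the sum of the $|n\rangle$ for which $\chi_n^2$ lies in a small ball around $\chi^2$. These tables are the points of an affine lattice in a ball of radius proportional to $N$. Only a fraction $o(1)$ of them leave the ball under a bounded shift. So the Rayleigh quotient is the average of the row sums, up to $o(N^2)$. Shrinking the ball gives $\liminf\Lambda(t)/N^2\ge\cH_t(\chi)$.

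Thus $\Lambda(t)/N^2\to\sup\cH_t$. Since $|\Lambda(t)|\le CtN^2$, dominated convergence shows that $s_N(x,y)$ tends to the stated integral. It also tends to $I(X,Y)$, by Proposition \ref{p:cont} and \eqref{e:lip}.
\end{proof}

\begin{example}
In type $A$, let $X=Y$ take the values $\pm1$ with equal weights. The block-constant kernels are $\chi^2=1+sX\otimes Y$ with $|s|\le1$, and $\cH_t(\chi)=ts-s^2/4$. Hence $I(\tau X,Y)=\tau^2/2$ for $0\le\tau\le\frac12$, and $I(\tau X,Y)=\tau-\frac14\log(2\tau)-\frac38$ for $\tau\ge\frac12$. This is the Gross--Witten free energy \cite{GW}, up to normalization.
\end{example}

\section{Optimality}\label{s:sharp}

\begin{prop}\label{p:sharp}
Let $\eps=0$.
\begin{enumerate}
\item Let $X,Y$ be bounded profiles, nonconstant in type $A$ and nonzero in type $B$, and let $a_N\to a<\infty$. Then $f_N(\bar X,\bar Y)\to I(X,Y)$ if and only if $\theta_NN\to\infty$.
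\item In type $A$, for $x=y=N\bar\omega$,
\[
\sup_{\theta\ge1}\frac1\theta\big|\log J_{k,\theta Ny}(x)-\theta N^2I(x,y)\big|\ge\frac14\log N!-1.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Sufficiency is Theorem \ref{t:main}. For necessity we may assume $k>0$, as before. In type $A$ we may also assume that $X$ and $Y$ have mean zero, because adding constants changes $f_N$ and $I$ by the same amount. For small $s>0$, the kernel with $\chi^2=1+sX\otimes Y$ has $\cH_t(\chi)\ge ts\|X\|_2^2\|Y\|_2^2-Cs^2$. So $I(X,Y)>0$ by Theorem \ref{t:static}.

Write $x=\bar X$, $y=\bar Y$, $\lambda=\theta Ny$, and suppose that $f_N=f_N(x,y)\to I(X,Y)$. Let $\pi$ be the probability measure on $W$ proportional to $G_{k,\lambda}(wx)$, and let $H$ be its entropy relative to the uniform measure. By \eqref{e:grad} and convexity,
\[
\bE_\pi\ip{\lambda}{wx}=\frac{\rd}{\rd t}\Big|_{t=1}\log J_{k,\lambda}(tx)\ge\log J_{k,\lambda}(x),\qquad\text{so}\qquad\bE_\pi\ip{y}{wx}\ge Nf_N.
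\]
Under the uniform measure $\ip{y}{wx}$ has mean zero. Revealing the coordinates of $wx$ one at a time, Azuma's inequality gives $\bE e^{s\ip{y}{wx}}\le e^{Cs^2N}$. The entropy inequality then yields $H\ge\sup_{s>0}(sNf_N-Cs^2N)=cNf_N^2$ for large $N$. On the other hand, Jensen's inequality and \eqref{e:L2} give
\[
H\le2\log\frac{\|g_1\|_{L^2}}{\|g_1\|_{L^1}}\le2\theta N^2\big(s_N(x,y)-f_N\big).
\]
Since $s_N(x,y)$ and $f_N$ both tend to $I(X,Y)>0$, we conclude that $\theta N\to\infty$.

(2) Take $\theta=1$ and $\lambda=Ny$. Then \eqref{e:FK} applies with $n=1$, and $e_1\le1$. With \eqref{e:action}, this gives $\log J_{k,\lambda}(x)\le S_k(\lambda,x)+A(x,\lambda)+\kappa$. By Lemma \ref{l:gamma}(1) and the choice $v=0$, we have $A(x,\lambda)\le N^2\cA(N\omega,N\omega)\le\pi^2/6$. So \eqref{e:kappa} shows that $N^2f_N\le N^2s_N+2-\frac12\log N!$ at $\theta=1$. As $\theta\to\infty$, $f_N\to s_N$ by Theorem \ref{t:action}. The number $N^2I(x,y)$ does not depend on $\theta$, so it differs from one of these two values by at least $\frac14\log N!-1$.
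\end{proof}

\begin{thebibliography}{99}

\bibitem{Ank} J.-Ph. Anker, \emph{An introduction to Dunkl theory and its analytic aspects}, in Analytic, Algebraic and Geometric Aspects of Differential Equations, Birkh\"auser, 2017.

\bibitem{BGH} S. Belinschi, A. Guionnet and J. Huang, \emph{Large deviation principles via spherical integrals}, Probab. Math. Phys. \textbf{3} (2022).

\bibitem{BBMP} J. Bun, J.-P. Bouchaud, S. N. Majumdar and M. Potters, \emph{Instanton approach to large $N$ Harish-Chandra--Itzykson--Zuber integrals}, Phys. Rev. Lett. \textbf{113} (2014).

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{Dem} N. Demni, \emph{Generalized Bessel function of type D}, SIGMA \textbf{4} (2008), 075.

\bibitem{GS} P. Graczyk and P. Sawyer, \emph{Sharp estimates for $W$-invariant Dunkl and heat kernels in the $A_n$ case}, Bull. Sci. Math. \textbf{186} (2023).

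\bibitem{GW} D. J. Gross and E. Witten, \emph{Possible third-order phase transition in the large-$N$ lattice gauge theory}, Phys. Rev. D \textbf{21} (1980).

\bibitem{G04} A. Guionnet, \emph{First order asymptotics of matrix integrals; a rigorous approach towards the understanding of matrix models}, Comm. Math. Phys. \textbf{244} (2004).

\bibitem{GH1} A. Guionnet and J. Huang, \emph{Asymptotics of rectangular spherical integrals}, J. Funct. Anal. \textbf{285} (2023).

\bibitem{GH2} A. Guionnet and J. Huang, \emph{Asymptotics of symmetric polynomials: a dynamical point of view}, arXiv:2409.04621.

\bibitem{GZ} A. Guionnet and O. Zeitouni, \emph{Large deviations asymptotics for spherical integrals}, J. Funct. Anal. \textbf{188} (2002); addendum, \textbf{216} (2004).

\bibitem{HS} G. Heckman and H. Schlichtkrull, \emph{Harmonic Analysis and Special Functions on Symmetric Spaces}, Academic Press, 1994.

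\bibitem{HM} J. Huang and C. McSwiggen, \emph{Asymptotics of generalized Bessel functions and weight multiplicities via large deviations of radial Dunkl processes}, arXiv:2305.04131.

\bibitem{dJ} M. F. E. de Jeu, \emph{The Dunkl transform}, Invent. Math. \textbf{113} (1993).

\bibitem{JJLW} Z. Jiang, N. Jing, N. Liu and X. Wang, \emph{Absolute continuity of Dunkl intertwining measures via reflection chains}, arXiv:2611.38408.

\bibitem{Lan} L. Langen, \emph{Uniform bounds on the Dunkl kernel}, arXiv:2607.02176.

\bibitem{Mac} I. G. Macdonald, \emph{The Poincar\'e series of a Coxeter group}, Math. Ann. \textbf{199} (1972).

\bibitem{MM} A. Maillard and J.-C. Mourrat, \emph{Efficient computation of the asymptotics of extensive-rank HCIZ integrals}, arXiv:2609.07771.

\bibitem{Mat} A. Matytsin, \emph{On the large-$N$ limit of the Itzykson--Zuber integral}, Nuclear Phys. B \textbf{411} (1994).

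\bibitem{Men} G. Menon, \emph{The complex Burgers equation, the HCIZ integral and the Calogero--Moser system}, lecture notes, 2017.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{KZ characteristic variety as the zero set of classical Calogero--Moser Hamiltonians}, SIGMA \textbf{8} (2012).

\bibitem{Op89} E. M. Opdam, \emph{Some applications of hypergeometric shift operators}, Invent. Math. \textbf{98} (1989).

\bibitem{Op93} E. M. Opdam, \emph{An analogue of the Gauss summation formula for hypergeometric functions related to root systems}, Math. Z. \textbf{212} (1993).

\bibitem{Op95} E. M. Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. \textbf{175} (1995).

\bibitem{RV} J. Richter and M. Voit, \emph{Some freezing limits for Bessel functions and Bessel processes with drift of type $B_N$}, arXiv:2609.21071.

\bibitem{R98} M. R\"osler, \emph{Generalized Hermite polynomials and the heat equation for Dunkl operators}, Comm. Math. Phys. \textbf{192} (1998).

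\bibitem{R99} M. R\"osler, \emph{Positivity of Dunkl's intertwining operator}, Duke Math. J. \textbf{98} (1999).

\bibitem{RdJ} M. R\"osler and M. de Jeu, \emph{Asymptotic analysis for the Dunkl kernel}, J. Approx. Theory \textbf{119} (2002).

\bibitem{RKV} M. R\"osler, T. Koornwinder and M. Voit, \emph{Limit transition between hypergeometric functions of type BC and type A}, Compos. Math. \textbf{149} (2013).

\bibitem{Sch} B. Schapira, \emph{Contributions to the hypergeometric function theory of Heckman and Opdam: sharp estimates, Schwartz space, heat kernel}, Geom. Funct. Anal. \textbf{18} (2008).

\end{thebibliography}

\end{document}
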